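\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\susp}{\Sigma}
\newcommand{\susm}{\Sigma^{-1}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coi}{\operatorname{coind}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\ke}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\wt}{\widetilde}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the multiplication formula]
{A short proof of Palu's multiplication formula for cluster characters}
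\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cat$ be a Hom-finite $2$-Calabi--Yau triangulated category with a
cluster tilting object. We give a short proof of Palu's formula for the
product of two cluster characters. The extensions along which a given pair
of submodules lifts are described as the kernel of one composition map and
as the image of another, and the Calabi--Yau duality exchanges these two
descriptions. The hypothesis of constructible cones is weakened to the
constructibility of the two integrands in the formula.
\end{abstract}

\maketitle

\section*{Introduction}

A cluster character turns the objects of a $2$-Calabi--Yau category into
Laurent polynomials, and a multiplication formula expresses the product of
two of these polynomials through the extensions between the two objects.
The first cluster character is due to Caldero and Chapoton~\cite{CC}. For
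Dynkin quivers, Caldero and Keller~\cite{CK} found a formula valid for
extension spaces of any dimension. Geiss, Leclerc and Schr\"oer~\cite{GLS}
obtained an analogue for preprojective algebras, and Xiao--Xu~\cite{XX} and
Xu~\cite{Xu} treated acyclic quivers. Palu~\cite[Theorem 1.1]{P2} then
proved the formula for Hom-finite $2$-Calabi--Yau triangulated categories
with a cluster tilting object $T$, under a constructibility hypothesis on
cones. His theorem has since been refined~\cite{DX,KPQ} and carried over to
quantum, motivic and extriangulated settings~\cite{CXX,XXY,DXZ}.

The proofs of the general formula known to us turn on one question. Write
$F=\cat(T,?)$. Given a triangle $M\to Y\to L\to\susp M$ and submodules
$U\subseteq FL$ and $V\subseteq FM$, does $FY$ have a submodule with image
$U$ and preimage $V$? Palu's answer~\cite[Lemma 4.2]{P1} asks for two
auxiliary morphisms, subject to conditions modulo the ideals $(T)$ and
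$(\susp T)$. These conditions are encoded in a linear map from a sum of two
morphism spaces to a sum of three, which is then dualized. In \cite{P2} and
\cite{KPQ}, the formula is extracted from this duality by means of a
correspondence and its two projections. The most economical treatment we
know is that of Chen--Xiao--Xu~\cite{CXX} and Xiao--Xu--Yang~\cite{XXY}. It
replaces the correspondence by a dimension count for each pair $(U,V)$, but
still rests on Palu's lemma and on the two dual maps.

We keep the dimension count and replace what lies beneath it. Palu's lemma
allows arbitrary lifts of $U$ and $V$ to $\cat$. We use particular lifts
$\wt U\to L\to L/U$ and $\wt V\to M\to M/V$ of the submodules and of the
quotients. For these, the sequence
\[
\cat(L/U,\susp\wt V)\longrightarrow\cat(L,\susp M)\longrightarrow
\cat\big(\wt U,\susp(M/V)\big)
\]
is exact, and the answer to the question is positive precisely on the image
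of the first map. Checking this takes two morphisms of triangles. The dual
of the sequence is the same sequence with $(L,U)$ and $(M,V)$ interchanged,
so the duality needs no further argument. The same lifts give a quick
computation of the exponents.

The criterion also reduces what has to be assumed about constructibility.
Earlier proofs use that the set of triples $(\eps,U,V)$ for which the answer
is positive is constructible, where $\eps\colon L\to\susp M$ is the
connecting morphism. We show that this is automatic once $F\eps$ is fixed.
As a consequence, the formula holds whenever its two integrands are
constructible functions.

Section~\ref{s:main} recalls the definitions and states the theorem.
Section~\ref{s:sub} contains the criterion and the computation of the
exponents. Section~\ref{s:constr} is only needed to justify an exchange of
two integrals; a reader who grants the constructibility of the set of
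triples above may skip it. The proof is concluded in
section~\ref{s:proof}. No result of \cite{P2} is used. From \cite{P1} we
take only the basic facts which come with the definition of the character.

\tableofcontents

\section{Notations and main result}\label{s:main}

We work over $k=\mathbb{C}$ and write $D=\Hom_k(?,k)$. Let $\cat$ be a
Hom-finite Krull--Schmidt triangulated $k$-category with bifunctorial
isomorphisms $\cat(R,\susp R')\simeq D\cat(R',\susp R)$, and let $T$ be a
cluster tilting object of $\cat$. Put $B=\operatorname{End}_\cat(T)$ and
$F=\cat(T,?)\colon\cat\to\operatorname{mod}B$, so that $F\susp T=0$. We
write $P_1,\dots,P_n$ for the indecomposable projective $B$-modules and
$S_1,\dots,S_n$ for their tops.

\subsection{The cluster character}

We use three standard facts. For the first two, see \cite[Section 2]{KR};
for the third, see \cite[Lemmas 1.3, 2.1 and 2.3]{P1}.

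\begin{itemize}
\item[(F1)] The projective $B$-modules are the $FT'$ and the injective ones
are the $F\susp^2T'$, with $T'\in\add T$. For every object $R$, the functor
$F$ induces bijections
\[
\cat(T',R)\simeq\Hom_B(FT',FR),\qquad
\cat(R,\susp^2T')\simeq\Hom_B(FR,F\susp^2T').
\]
\item[(F2)] Every object $R$ fits into triangles
\[
T_\beta\to T_\alpha\to R\to\susp T_\beta,\qquad
\susp T_\delta\to R\to\susp^2T_\gamma\to\susp^2T_\delta
\]
with $T_\alpha,T_\beta,T_\gamma,T_\delta\in\add T$. A morphism is killed by
$F$ if and only if it factors through $\add\susp T$.
\item[(F3)] The classes $\ind R=[FT_\alpha]-[FT_\beta]$ and
$\coi R=[FT_\gamma]-[FT_\delta]$ in $K_0(\operatorname{proj}B)$ depend only
on $R$. For a $B$-module $N$, put
\[
\theta(N)=\sum_{i=1}^n
\big(\langle S_i,N\rangle-\langle N,S_i\rangle\big)[P_i],
\qquad \langle\;,\;\rangle=\dim\Hom_B-\dim\Ext^1_B .
\]
Then $\theta$ is additive on short exact sequences, and
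$\theta(FR)=\coi R-\ind R$.
\end{itemize}

Let $\gr_e(N)$ be the projective variety of submodules of $N$ of class $e$
in $K_0(\operatorname{mod}B)$, and let $\gr(N)$ be the disjoint union of the
$\gr_e(N)$. For $a=\sum a_i[P_i]$, write $x^a=\prod x_i^{a_i}$. The cluster
character of $R$ is
\[
X^T_R=x^{-\coi R}\sum_e\chi\big(\gr_e(FR)\big)\,x^{\theta(e)}.
\]
For $\eps\in\cat(L,\susp M)$, we write $\mt(\eps)$ for the middle term $Y$
of a triangle
\begin{equation}\label{eq:tri}
M\xrightarrow{\;i\;}Y\xrightarrow{\;p\;}L\xrightarrow{\;\eps\;}\susp M.
\end{equation}

\subsection{Constructible functions}

A map between varieties is \emph{constructible} if it is a morphism on each
piece of a finite partition into locally closed subsets. By Chevalley's
theorem, such maps send constructible sets to constructible sets. A function
$g$ from a constructible set $S$ to an abelian group is \emph{constructible}
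if it has finitely many values and constructible fibres. Its integral is
$\int_Sg=\sum_c\chi(g^{-1}(c))\,c$, where $\chi$ is the Euler characteristic
with compact supports.

We use \emph{Fubini's theorem} \cite[Section 4.1]{Dim}: for a constructible
map $f\colon S\to S'$, the function $y\mapsto\int_{f^{-1}(y)}g$ is
constructible, and its integral over $S'$ is $\int_Sg$. Recall also that
$\chi(A)=1$ for a non-empty affine space $A$, and that $\chi(\pb W)=\dim W$
for a vector space $W$.

Following \cite[Section 1.3]{P2}, the cylinders over the morphisms
$L\to\susp M$ are called \emph{constructible with respect to $T$} if there
is a constructible map from $\cat(L,\susp M)$ to a finite union of varieties
of matrix representations of the quiver $1\to2\to3\to4$ in
$\operatorname{mod}B$, whose value at $\eps$ is isomorphic to
$FM\to FY\to FL\to F\susp M$.

\subsection{Main result}

\begin{theo}\label{theo}
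Let $L$ and $M$ be objects of $\cat$ such that
$\eps\mapsto X^T_{\mt(\eps)}$ is a constructible function on
$\cat(L,\susp M)$ and on $\cat(M,\susp L)$. Then
\[
\chi\big(\pb\cat(L,\susp M)\big)\,X^T_LX^T_M=
\int_{[\eps]\in\pb\cat(L,\susp M)}X^T_{\mt(\eps)}
+\int_{[\eps]\in\pb\cat(M,\susp L)}X^T_{\mt(\eps)}.
\]
The hypothesis is satisfied if the cylinders over the morphisms
$L\to\susp M$ and $M\to\susp L$ are constructible with respect to $T$.
\end{theo}

By its last sentence, this statement contains \cite[Theorem 1.1]{P2}.

\section{Submodules of middle terms}\label{s:sub}

For objects $L$ and $M$, put
\[
E=\cat(L,\susp M),\qquad E'=\cat(M,\susp L),\qquad Z=\gr(FL)\times\gr(FM).
\]
Given a triangle \eqref{eq:tri}, the \emph{type} of a submodule
$N\subseteq FY$ is the point $\big((Fp)N,(Fi)^{-1}N\big)$ of $Z$. Let
$Z_\eps\subseteq Z$ be the set of types which occur; it depends only on
$\eps$. The type is a morphism on each stratum of $\gr(FY)$ where $\dim N$
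and $\dim(N\cap\im Fi)$ are fixed. Hence $Z_\eps$ is constructible.

For $z=(U,V)\in Z$, put $E_z=\{\eps\in E\mid z\in Z_\eps\}$. Symmetrically,
let $E'_z$ be the set of $\eta\in E'$ such that $F\mt(\eta)$ has a submodule
of type $(V,U)$.

\subsection{The lifting criterion}

Let $R$ be an object and $U$ a submodule of $FR$. By (F1), we can choose
$T_U,T^U\in\add T$ and morphisms $a_U\colon T_U\to R$ and
$b_U\colon R\to\susp^2T^U$ with $\im Fa_U=U=\ke Fb_U$. Complete them to
triangles
\[
T_U\xrightarrow{a_U}R\xrightarrow{q_U}R/U\longrightarrow\susp T_U,
\qquad
\susp T^U\longrightarrow\wt U\xrightarrow{j_U}R\xrightarrow{b_U}\susp^2T^U.
\]
(Compare the construction of kernels and cokernels in \cite{KZ}.) Since
$F\susp T=0$,
\begin{itemize}
\item $Fq_U$ is surjective with kernel $U$;
\item $Fj_U$ is injective with image $U$, and $F\susm j_U$ is surjective.
\end{itemize}
Everything below holds for any such choices.

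\begin{prop}\label{prop:crit}
For $(U,V)\in Z$ and $\eps\in E$, the following are equivalent:
\begin{itemize}
\item[(i)] $\susp q_V\circ\eps\circ j_U=0$;
\item[(ii)] $FY$ has a submodule of type $(U,V)$;
\item[(iii)] $\eps=\susp j_V\circ\eps'\circ q_U$ for some
$\eps'\colon L/U\to\susp\wt V$.
\end{itemize}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). By (i), we have $\eps j_U=\susp a_V\circ s$ for some
$s\colon\wt U\to\susp T_V$. Complete this square to a morphism of triangles
\[
\xymatrix{
T_V\ar[r]^{\iota}\ar[d]_{a_V}&W\ar[r]^{\pi}\ar[d]_{h}&
\wt U\ar[r]^{s}\ar[d]_{j_U}&\susp T_V\ar[d]^{\susp a_V}\\
M\ar[r]^{i}&Y\ar[r]^{p}&L\ar[r]^{\eps}&\susp M
}
\]
and put $N=\im Fh$. As $F\susp T_V=0$, the map $F\pi$ is surjective, so
$(Fp)N=U$. As $Fj_U$ is injective, $\ke F(ph)=\ke F\pi=\im F\iota$. Thus
$N\cap\ke Fp=(Fi)V$, and $(Fi)^{-1}N=V+\ke Fi$. Finally, $F\susm j_U$ is
surjective, so
\[
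\ke Fi=\im F\susm\eps=\im F\susm(\eps j_U)\subseteq\im Fa_V=V.
\]

(ii)$\Rightarrow$(iii). Let $N$ have type $(U,V)$. Using (F1), lift $Fa_U$
along the surjection $N\to U$, and extend the map $FM/V\to F\susp^2T^V$
induced by $Fb_V$ along the injection $FM/V\to FY/N$. This gives morphisms
$a\colon T_U\to Y$ and $b\colon Y\to\susp^2T^V$ with $pa=a_U$, $bi=b_V$ and
$\im Fa\subseteq N\subseteq\ke Fb$. In particular $ba=0$. Complete $pa=a_U$
to a morphism of triangles
\[
\xymatrix{
T_U\ar[r]^{a_U}\ar[d]_{a}&L\ar[r]^{q_U}\ar@{=}[d]&
L/U\ar[r]^{d}\ar[d]_{\bar\eps}&\susp T_U\ar[d]^{\susp a}\\
Y\ar[r]^{p}&L\ar[r]^{\eps}&\susp M\ar[r]^{-\susp i}&\susp Y.
}
\]
Then $\eps=\bar\eps q_U$, and
$\susp b_V\circ\bar\eps=\susp b\circ\susp i\circ\bar\eps
=-\susp(ba)\circ d=0$. Hence $\bar\eps$ factors through $\susp j_V$.

(iii)$\Rightarrow$(i). We have
$\susp q_V\circ\eps\circ j_U=\susp(q_Vj_V)\circ\eps'\circ(q_Uj_U)$. Since
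$F(q_Uj_U)=0$, the right-hand factor factors through $\add\susp T$. Since
$F(q_Vj_V)=0$, the left-hand factor kills every morphism from
$\add\susp T$.
\end{proof}

The equivalence of (i) and (ii) is the triangulated form of a familiar fact
about short exact sequences of modules: a pair $(U,V)$ lifts if and only if
the induced extension of $U$ by the quotient by $V$ splits
(see for instance \cite{CEFR}). The next statement is known
\cite[Lemma 2.1]{XXY}; it is the point at which the earlier proofs use
Palu's lemma.

\begin{cor}\label{cor:orth}
For each $z\in Z$, the sets $E_z$ and $E'_z$ are linear subspaces,
each the orthogonal of the other for the duality $E\simeq DE'$. In
particular,
\[
\dim E_z+\dim E'_z=\dim E.
\]
\end{cor}

\begin{proof}
Let $z=(U,V)$. By (iii), $E_z$ is the image of the map
\[
\cat(L/U,\susp\wt V)\longrightarrow E,\qquad
\eps'\longmapsto\susp j_V\circ\eps'\circ q_U .
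\]
By bifunctoriality of the duality, the transpose of this map is
\[
E'\longrightarrow\cat\big(\wt V,\susp(L/U)\big),\qquad
\eta\longmapsto\susp q_U\circ\eta\circ j_V .
\]
Its kernel is $E'_z$, by (i) with $L$ and $M$ interchanged.
\end{proof}

\subsection{The character of a middle term}

The following formula is a form of \cite[Proposition 2.2]{P1}. We derive it
from the lifts above.

\begin{lem}\label{lem:coind}
In the triangle \eqref{eq:tri}, we have
$\coi Y=\coi L+\coi M-\theta(\ke Fi)$.
\end{lem}

\begin{proof}
For any object $R$ and any submodule $U\subseteq FR$, we have
\begin{equation}\label{eq:ind}
\ind(R/U)=\ind R-[FT_U],\qquad \coi\wt U=\coi R-[FT^U].
\end{equation}
Indeed, take the triangles (F2) for $R$. By the octahedral axiom, the cone
of $T_\alpha\to R\to R/U$ is an extension of $\susp T_U$ by $\susp T_\beta$,
and the cone of $\wt U\to R\to\susp^2T_\gamma$ is an extension of
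$\susp^2T_\delta$ by $\susp^2T^U$. Both extensions split, since
$\cat(T,\susp T)=0$.

Now take a triangle
$\susp T_\delta\xrightarrow{u}L\xrightarrow{v}\susp^2T_\gamma
\to\susp^2T_\delta$ as in (F2). The octahedral axiom for $vp$ gives an
object $Q$ and triangles
\[
T_\delta\xrightarrow{\pm\susm(\eps u)}M\longrightarrow Q
\longrightarrow\susp T_\delta,
\qquad
\susp T_\gamma\longrightarrow Q\longrightarrow Y
\xrightarrow{vp}\susp^2T_\gamma .
\]
Put $K=\ke Fi=\im F\susm\eps$. Since $F\susm u$ is surjective, the first
triangle exhibits $Q$ as $M/K$. The second exhibits it as $\wt N$, for
$N=\ke F(vp)$. By (F3) and \eqref{eq:ind},
\[
\theta(FM)-\theta(K)=\theta(FQ)
=\big(\coi Y-[FT_\gamma]\big)-\big(\ind M-[FT_\delta]\big).
\]
It remains to substitute $\theta(FM)=\coi M-\ind M$ and
$[FT_\gamma]-[FT_\delta]=\coi L$.
\end{proof}

Define a constructible function $w$ on $Z$ by
\[
w(U,V)=x^{-\coi L-\coi M+\theta(U)+\theta(V)}.
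\]
It is symmetric in $(L,U)$ and $(M,V)$, and $\int_Zw=X^T_LX^T_M$. The
argument with affine fibres in the next proof is due to Caldero and
Chapoton~\cite{CC}.

\begin{lem}\label{lem:char}
For every $\eps\in E$, we have $X^T_{\mt(\eps)}=\int_{Z_\eps}w$.
\end{lem}

\begin{proof}
By definition, $X^T_Y=\int_{N\in\gr(FY)}x^{-\coi Y+\theta(N)}$. Let
$(U,V)\in Z_\eps$. Then $\ke Fi\subseteq V$, so a submodule $N$ has type
$(U,V)$ if and only if $(Fp)N=U$ and $N\cap\ke Fp=(Fi)V$. Such submodules
are parametrized by the $B$-linear sections of
\[
(Fp)^{-1}U\,/\,(Fi)V\longrightarrow U,
\]
which form a non-empty affine space. Each of them has class
$[U]+[V]-[\ke Fi]$, so $x^{-\coi Y+\theta(N)}=w(U,V)$ by
lemma~\ref{lem:coind}. Now apply Fubini's theorem to the type map
$\gr(FY)\to Z_\eps$.
\end{proof}

\section{Constructibility}\label{s:constr}

Let $E_0=\{\eps\in E\mid F\eps=0\}$. This subspace was used by Ding and
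Xu~\cite{DX} to obtain a variant of Palu's formula. The first lemma requires
no constructibility hypothesis.

\begin{lem}\label{lem:coset}
The following sets are constructible:
\begin{itemize}
\item[(a)] $\{(\eps,z)\in C\times Z\mid\eps\in E_z\}$, for each coset $C$ of
$E_0$ in $E$;
\item[(b)] $\{(C,z)\in(E/E_0)\times Z\mid C\cap E_z\neq\emptyset\}$.
\end{itemize}
\end{lem}

\begin{proof}
Take a triangle $T_\beta\to T_\alpha\to L\xrightarrow{d}\susp T_\beta$ as
in (F2). Then $E_0$ is the kernel of $E\to\cat(T_\alpha,\susp M)$, and
consists of the morphisms which factor through $d$.

(a) Fix $\eps_0\in C$, and let
$\hat\eps\colon L\to\susp(M\oplus T_\beta)$ have components $\eps_0$ and
$d$. For $t\in\cat(T_\beta,M)$, put
$g_t=(1,t)\colon M\oplus T_\beta\to M$. The elements of $C$ are the
morphisms $\eps_t=\susp g_t\circ\hat\eps$. Given $V\subseteq FM$, let
$V_t=(Fg_t)^{-1}V$. As $g_t$ is a split epimorphism with kernel isomorphic
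to $T_\beta$, we may take $a_{V_t}=a_V\oplus1_{\ke g_t}$ and
$q_{V_t}=q_Vg_t$. Criterion (i) of proposition~\ref{prop:crit} then gives
\[
(U,V)\in Z_{\eps_t}\iff(U,V_t)\in Z_{\hat\eps}.
\]
Here $Z_{\hat\eps}$ is a fixed constructible subset of
$\gr(FL)\times\gr(FM\oplus FT_\beta)$, and $(t,V)\mapsto V_t$ is a morphism
of varieties. So the set of $(t,z)$ with $z\in Z_{\eps_t}$ is constructible.
Its image under $(t,z)\mapsto(\eps_t,z)$ is the set in (a).

(b) By duality, $E_0^\perp$ is the image of
$\cat(M,\susp T_\alpha)\to E'$, so it is killed by $F$. By (a) with $L$ and
$M$ interchanged, the condition $\eta\in E'_z\cap E_0^\perp$ on $(\eta,z)$
is therefore constructible. By corollary~\ref{cor:orth}, we have
$E_z+E_0=(E'_z\cap E_0^\perp)^\perp$. Hence the complement of the set in (b)
is the projection of the constructible set of triples $(C,z,\eta)$ such that
$\eta\in E'_z\cap E_0^\perp$ and $\eta$ pairs non-trivially with $C$.
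\end{proof}

The second lemma is the last assertion of theorem~\ref{theo}.

\begin{lem}\label{lem:cyl}
If the cylinders over the morphisms $L\to\susp M$ are constructible with
respect to $T$, then $\eps\mapsto X^T_{\mt(\eps)}$ is constructible on $E$.
\end{lem}

\begin{proof}
The second vertex of the quiver provides a constructible map $\rho$ from $E$
to a finite union of module varieties, with $\rho(\eps)\simeq F\mt(\eps)$.
The pairs $(\eps,N)$ with $N\in\gr_e(\rho(\eps))$ form a constructible set,
so $\chi(\gr_e(F\mt(\eps)))$ is constructible in $\eps$ by Fubini's theorem.
The class of $\ke Fi=\im F\susm\eps$ is given by the ranks of matrices which
depend linearly on $\eps$. Thus $\coi\mt(\eps)$ is constructible as well, by
lemma~\ref{lem:coind}.
\end{proof}

\section{Proof of theorem~\ref{theo}}\label{s:proof}

Write $\xi(\eps)=X^T_{\mt(\eps)}$. This function is unchanged when $\eps$ is
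multiplied by a non-zero scalar. It is enough to prove that
$z\mapsto\dim E_z$ is constructible and that
\begin{equation}\label{eq:swap}
\int_{\pb E}\xi=\int_{z\in Z}(\dim E_z)\,w(z).
\end{equation}
Indeed, the same then holds for $E'$, and corollary~\ref{cor:orth} gives
\[
\int_{\pb E}\xi+\int_{\pb E'}\xi
=\int_{z\in Z}(\dim E_z+\dim E'_z)\,w(z)
=\chi(\pb E)\,X^T_LX^T_M.
\]

By lemma~\ref{lem:char}, the two sides of \eqref{eq:swap} are the two
iterated integrals of $w$ over the set of pairs $([\eps],z)$ with
$\eps\in E_z$. If this set is constructible, Fubini's theorem ends the
proof. In general, we exchange the integrals on $\pb E_0$ and on its
complement separately.

By lemma~\ref{lem:coset}(a) for $C=E_0$,
\begin{equation}\label{eq:one}
\int_{\pb E_0}\xi=\int_{z\in Z}\dim(E_z\cap E_0)\,w(z).
\end{equation}
For any coset $C$, the set $C\cap E_z$ is either empty or an affine space,
so the same lemma gives
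\[
\int_C\xi=\int_{z\in Z}\chi(C\cap E_z)\,w(z)
=\int_{\{z\,\mid\,C\cap E_z\neq\emptyset\}}w.
\]
The fibre of the projection $\pb E\setminus\pb E_0\to\pb(E/E_0)$ over $[C]$
is identified with $C$. Using that $\xi$ is constructible, and then
lemma~\ref{lem:coset}(b), we get
\begin{equation}\label{eq:two}
\int_{\pb E\setminus\pb E_0}\xi=\int_{[C]\in\pb(E/E_0)}\int_C\xi
=\int_{z\in Z}\dim\big((E_z+E_0)/E_0\big)\,w(z).
\end{equation}
The two dimensions in \eqref{eq:one} and \eqref{eq:two} are constructible in
$z$ by Fubini's theorem, and their sum is $\dim E_z$. This proves
\eqref{eq:swap}, and the theorem. \qed

\begin{remark}
The hypothesis on $\xi$ was used only to split $\int_{\pb E}\xi$ as
\[
\int_{\pb E_0}\xi+\int_{[C]\in\pb(E/E_0)}\int_C\xi .
\]
By lemma~\ref{lem:coset}, this expression is always defined. If it is taken
as the meaning of the integral, and likewise for $E'$, then the formula
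holds for all objects $L$ and $M$ of $\cat$. We do not know whether $\xi$
itself is always constructible.
\end{remark}

\end{document}
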